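\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Rb}{\bar{\mathbb{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dom}{dom}

\begin{document}
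\title[Closed and finitely generated subgroups of $\Gl_n(\C)$]{Expansions of the real field by closed and by finitely generated subgroups of $\Gl_n(\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An expansion of the real field by closed subgroups of $\Gl_n(\C)$ either defines the integers or is interdefinable with the expansion by a family of power functions, the exponential function, a group $\lambda^{\Z}$, or a logarithmic spiral. Using Schanuel's conjecture, of which a proof was recently announced, we prove the conjecture of Hieronymi, Walsberg and Xu on open cores for all finitely generated linear groups that are virtually solvable or have algebraic entries. We also prove Caulfield's conjecture on finitely generated subgroups of $\C^\times$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Write $\Rb$ for the ordered field of real numbers. For a subfield $K$ of $\R$, let $\Rb^K$ be its expansion by the power functions $t\mapsto t^r$ on $\R_{>0}$ with $r\in K$; thus $\Rb^{\Q}$ is interdefinable with $\Rb$. For $\lambda>1$ put $\Rb_\lambda:=(\Rb,\lambda^\Z)$, and for $\alpha>0$ let $S_\alpha:=\{t^{1+i\alpha}:t>0\}$ be the logarithmic spiral. Hieronymi, Walsberg and Xu \cite[Theorem A]{HWX} proved that the expansion of $\Rb$ by an infinite discrete subgroup of $\Gl_n(\C)$ defines $\Z$ or is interdefinable with some $\Rb_\lambda$. We go beyond discrete groups in two directions. The first covers all closed groups.

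\begin{thmA}
Let $G$ be a closed subgroup of $\Gl_n(\C)$. Then either
\begin{itemize}
\item $(\Rb,G)$ defines $\Z$, or
\item $(\Rb,G)$ is interdefinable with a structure of the form $\Rb^K$, $(\Rb,\exp)$, $\Rb_\lambda$ or $(\Rb,S_\alpha)$.
\end{itemize}
The first case holds whenever the component group $G/G^\circ$ is not virtually abelian.
\end{thmA}

\noindent For groups that need not be closed, one studies the \textbf{open core}, the reduct generated by the definable open sets. It is conjectured in \cite{HWX} that if $G$ is finitely generated and $(\Rb,G)$ does not define $\Z$, then its open core is a reduct of $\Rb^{\R}$ or of some $(\Rb,S_\alpha)$. We prove a sharper statement for two large classes of groups.

\begin{thmB}
Let $G$ be a finitely generated subgroup of $\Gl_n(\C)$ that is virtually solvable or has algebraic entries. Then either
\begin{itemize}
\item $(\Rb,G)$ defines $\Z$, or
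\item the open core of $(\Rb,G)$ is interdefinable with a structure of the form $\Rb^K$, $\Rb_\lambda$ or $(\Rb,S_\alpha)$.
\end{itemize}
The first case holds whenever $G$ is not virtually abelian.
\end{thmB}

\noindent The proofs handle many groups at once.

\begin{corA}
The dichotomy of Theorem A holds for the expansion of $\Rb$ by any collection of closed subgroups of various $\Gl_n(\C)$. The dichotomy of Theorem B holds for the expansion by any collection of groups as in Theorem B.
\end{corA}

\noindent In dimension one we obtain Caulfield's conjecture, as recorded in \cite[Section 1]{HWX}.

\begin{corB}
Let $G$ be a finitely generated subgroup of $\C^\times$ such that $(\Rb,G)$ does not define $\Z$. Then its open core is interdefinable with $\Rb$, some $\Rb_\lambda$, or some $(\Rb,S_\alpha)$.
\end{corB}

\noindent The description of the open core in Theorem B and in the corollaries uses Schanuel's conjecture. A proof appears in the recent preprint \cite{OpenAI}, with a formalization that has been checked independently \cite{Suth}. We quote this result without reproving it, and a reader who awaits its publication should regard those descriptions as conditional. It enters only through Lemma~\ref{lem:base}, and is needed only when an irrational power function or a spiral is definable. Theorem A and the last sentence of Theorem B do not depend on it.

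\medskip\noindent No entry can be removed from the list in Theorem A. Each arises from an evident closed group, and none defines $\Z$: the first two are o-minimal \cite{Wilkie} and the last two are d-minimal \cite{vdD,Mil05}. We shall obtain $\Z$ from the following known criteria.

\begin{fact}\label{fact:Z}
\begin{enumerate}
\item If $D\subseteq\R^m$ is discrete and $(\Rb,D)$ defines a set that is dense and co-dense in an interval, then it defines $\Z$ \cite[Theorem E]{H11b}.
\item If $\log_\lambda\mu\notin\Q$, then $(\Rb,\lambda^\Z,\mu^\Z)$ defines $\Z$ \cite[Theorem 1.3]{H10}.
\item If a discrete subgroup $\Gamma$ of $\Gl_n(\C)$ is not virtually abelian, or has a non-diagonalizable element, then $(\Rb,\Gamma)$ defines $\Z$ \cite[Theorem A, Corollary 4.2]{HWX}.
\item Every number field defines $\Z$ in the language of rings \cite{Rob}.
\end{enumerate}
\end{fact}

\noindent Here is the plan. For Theorem A we divide $G$ by its largest connected semialgebraic subgroup, and use Fact~\ref{fact:Z}(3) to show that the quotient is virtually abelian. For Theorem B we first show that any set lying between $\Q$ and a finitely generated field defines $\Z$. A counting argument produces such a set from a free group of algebraic matrices. This leaves diagonal groups. For those we prove a Mordell--Lang theorem for sets defined with powers or spirals, and deduce that the open core is generated by the definable closed subgroups of tori.

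\medskip\noindent Several special cases were known. Besides \cite{HWX}, Theorem A has as predecessors the work of Peterzil, Pillay and Starchenko \cite{PPS} on o-minimal linear groups and that of Miller \cite{Mil11} on trajectories of linear vector fields. Subgroups of $\R_{>0}$ and of the circle were treated by van den Dries and G\"unayd\i n \cite{vdDG} and by Belegradek and Zilber \cite{BZ}, and certain subgroups of $\C^\times$ by Caulfield \cite{Caul}. Closest to Theorem B is Hieronymi's analysis \cite{H11a} of $(\Rb,t^r,\Gamma)$, where $r$ satisfies a Schanuel condition and $\Gamma$ is algebraic over $\Q(r)$. Hieronymi and Walsberg \cite{HW26} have just shown that if $\Z$ is not definable, then every set in the open core has interior or is nowhere dense. That theorem does not identify the open core, and we do not use it.

We also borrow some methods. The combination of a Schanuel inequality, Laurent's theorem and the weak conjecture on intersections with tori comes from Zilber \cite{Zil15}. Our back-and-forth system follows \cite{vdDG,H11a}, and the passage from it to the open core follows an idea of Boxall and Hieronymi \cite{BH}. Lemma~\ref{lem:sandwich} adapts Poonen's use of elliptic curves and quadratic forms \cite{Poo}. The counting argument is an arithmetic relative of that of Edgar and Miller \cite{EM}.

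\medskip\noindent We do not prove the full conjecture of \cite{HWX}. By Theorem B and Proposition~\ref{prop:wild}, a counterexample would not be virtually solvable, would consist of diagonalizable matrices, and would have no conjugate containing a non-abelian free group of algebraic matrices. A group generated by two generic rotations of $\R^3$ has these properties, and we do not know whether it defines $\Z$.

\section{Notation and conventions}
\noindent Definability allows parameters, and $\C$ is identified with $\R^2$. We write $\U$ for the unit circle, $\T_{a,b}:=\R_{>0}^a\times\U^b$, and $\overline H$ for the closure of $H$. Modulus and argument identify $(\C^\times)^n$ with $\T_{n,n}$.

Suppose that $H$ is a finitely generated abelian group, or a closed subgroup of a connected abelian Lie group. Then the $m$th powers have finite index in $H$ for each $m\geq1$. So a subgroup of index $m$ is a finite union of cosets of the group of $m$th powers. Hence, when $H$ lies in a semialgebraic group, it is interdefinable over $\Rb$ with each of its subgroups of finite index. We use this without comment.

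\section{Closed subgroups}
\noindent Call the exponential function, the power functions, the groups $\lambda^\Z$ and the spirals $S_\alpha$ \textbf{basic}.

\begin{lem}\label{lem:basic}
An expansion of $\Rb$ by basic sets that does not define $\Z$ is interdefinable with a structure of the form $\Rb^K$, $(\Rb,\exp)$, $\Rb_\lambda$ or $(\Rb,S_\alpha)$.
\end{lem}

\begin{proof}
This is clear if no $\lambda^\Z$ is definable, because $S_\alpha\cap\R_{>0}=e^{2\pi\Z/\alpha}$. Suppose $\lambda^\Z$ is definable. By Fact~\ref{fact:Z}(2), all definable groups $\mu^\Z$ are commensurable with it. So neither an irrational power function nor $\exp$ is definable, and any two definable spirals $S_\alpha,S_\beta$ satisfy $\beta/\alpha\in\Q$. These spirals are interdefinable, since $t^{i\beta}=(t^{\beta/\alpha})^{i\alpha}$.
\end{proof}

\begin{lem}\label{lem:abelian}
Let $H$ be a closed subgroup of $\R^c\times\T_{a,b}$ such that $(\Rb,H)$ does not define $\Z$. Then $(\Rb,H)$ is interdefinable with an expansion of $\Rb$ by finitely many basic sets. If $c=0$, the exponential function is not among them.
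\end{lem}

\begin{proof}
Split the coordinates to write the ambient group as $T'\times T''$, so that the projection $H\to T'$ is a local isomorphism. This projection is onto, and its kernel $\Lambda\subseteq T''$ is discrete. By Fact~\ref{fact:Z}(1), each coordinate projection of $\Lambda$ is nowhere dense. It is therefore trivial in a factor $\R$, finite in a factor $\U$, and cyclic in a factor $\R_{>0}$. The nontrivial cyclic groups are commensurable by Fact~\ref{fact:Z}(2).

After a monomial change of coordinates, $\Lambda$ has finite index in a product $\Lambda_1$ of trivial groups, finite subgroups of $\U$, and copies of one group $\lambda^\Z$. Replacing $H$ by $H\Lambda_1$, we may assume $\Lambda=\Lambda_1$. Then $T''/\Lambda$ is a product of copies of $\R$, $\R_{>0}$, $\U$ and $\R_{>0}/\lambda^\Z$, and $H$ is the graph of a continuous homomorphism $T'\to T''/\Lambda$. So $H$ is interdefinable with $\Lambda$ together with the components of this homomorphism between one-dimensional factors. The nontrivial components are as follows.
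\begin{itemize}
\item Those of type $\R\to\R$ or $\U\to\U$ are semialgebraic.
\item Those from $\R$ to a compact factor do not occur, as the kernel would define $\Z$.
\item Those between $\R$ and $\R_{>0}$ are interdefinable with $\exp$.
\item Those of type $\R_{>0}\to\R_{>0}$ are power functions.
\item Those of type $\R_{>0}\to\U$ or $\U\to\R_{>0}/\lambda^\Z$ have a graph containing a spiral, or its mirror image, with finite index.
\item A component $t\mapsto t^r\lambda^\Z$ has kernel $\lambda^{\Z/r}$. Hence $r\in\Q$, and the component is definable in $\Rb_\lambda$.\qedhere
\end{itemize}
\end{proof}

\noindent We now regard $\Gl_n(\C)$ as a real algebraic group, and recall some results of Chevalley \cite[\S7]{Borel}. Algebraic subalgebras of its Lie algebra generate an algebraic subalgebra. The derived algebra of any subalgebra is algebraic, and so is the line spanned by a nilpotent element.

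\begin{prop}\label{prop:closed}
Let $G$ be a closed subgroup of $\Gl_n(\C)$ such that $(\Rb,G)$ does not define $\Z$. Then $G/G^\circ$ is virtually abelian, and $G$ is interdefinable over $\Rb$ with a closed subgroup of some $\R^c\times\T_{a,b}$.
\end{prop}

\begin{proof}
Let $\mathbf G$ be the identity component of the real Zariski closure of $G$. We may replace $G$ by its definable subgroup $G\cap\mathbf G(\R)^\circ$ of finite index. The largest algebraic subalgebra of $\Lie G$ is the Lie algebra of a connected algebraic subgroup $\mathbf N$. It is normalized by $G$, hence by $\mathbf G$, and $N:=\mathbf N(\R)^\circ$ lies in $G^\circ$. Let $q:\mathbf G\to\mathbf H:=\mathbf G/\mathbf N$ be the quotient map, and fix a faithful representation of $\mathbf H$. As $N$ has finite index in $\mathbf N(\R)$, the definable group $H:=q(G)$ is closed. Its Lie algebra $\mathfrak h$ has no nonzero algebraic subalgebra. So $\mathfrak h$ is abelian and has no nonzero nilpotent element.

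The Zariski closure of $H^\circ$ is commutative and normal in the connected group $\mathbf H$, so its maximal torus is central in $\mathbf H$. For $h\in H$ and $X\in\mathfrak h$, the element $\Ad(h)X-X$ of $\mathfrak h$ is therefore nilpotent, and hence zero. Thus $\mathfrak h$ is central in $\Lie\mathbf H$.

Put $\mathbf S:=[\mathbf H,\mathbf H]$. A central element of $\Lie\mathbf H$ that lies in $\Lie\mathbf S$ has trace zero on each of its generalized eigenspaces, so it is nilpotent. It follows that $\mathfrak h\cap\Lie\mathbf S=0$, and that $H\cap\mathbf S$ is discrete. By Fact~\ref{fact:Z}(3), $H\cap\mathbf S$ is virtually abelian and consists of diagonalizable matrices. It contains $[H,H]$, so it is Zariski dense in the connected group $\mathbf S$. Hence $\mathbf S$ is commutative, $\mathbf H$ is solvable, and $\mathbf S$ is unipotent. This forces $H\cap\mathbf S$, and then $\mathbf S$, to be trivial. So $\mathbf H(\R)^\circ$, which contains $H$, is semialgebraically isomorphic to some $\R^c\times\T_{a,b}$.

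It remains to recover $G$ from $H$. The connected group $\mathbf G(\R)^\circ/N$ is a finite cover of $\mathbf H(\R)^\circ$, so it is abelian. In particular, $G/G^\circ$ is abelian. The group $G':=q^{-1}(H)\cap\mathbf G(\R)^\circ$ contains $G$ with some finite index $m$. Then $N\cdot\{g^m:g\in G'\}$ is a subgroup of $G$ of finite index, and it is definable from $H$.
\end{proof}

\noindent Theorem A and the first half of Corollary A follow from Proposition~\ref{prop:closed} and Lemmas~\ref{lem:abelian} and~\ref{lem:basic}.

\section{Finitely generated groups that define $\Z$}

\begin{lem}\label{lem:sandwich}
Let $k$ be a finitely generated subfield of $\C$, and let $\Q\subseteq X\subseteq k$. Then $(\Rb,X)$ defines $\Z$.
\end{lem}

\begin{proof}
Subfields of $k$ are finitely generated, so after intersecting with $\R$ we may assume $k\subseteq\R$. The algebraic numbers in $k$ form a number field $k_0$. Let $c_1,\dots,c_d$ be a $\Q$-basis of $k_0$. Replacing $X$ by $\sum_j c_jX$, we may assume $k_0\subseteq X$.

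Write $k$ as the function field of a smooth projective variety over $k_0$. Its Albanese variety has only finitely many elliptic factors up to isogeny over $\C$. Elliptic curves over $\Q$ fall into infinitely many such isogeny classes, and each has a quadratic twist of positive rank. So there is an elliptic curve $E$ over $\Q$, in Weierstrass form, with $E(\Q)$ infinite and $E(k)=E(k_0)$. Let $W$ be the set of differences of abscissas of points of $E$ with coordinates in $X$. Then $W$ is a definable subset of $k_0$. As the closure of $E(\Q)$ contains $E(\R)^\circ$, the set $W\cap\Q$ is dense in $\R$.

Let $Y$ be the set of $x\in X$ such that for each $v\in W$ there is $w\in W$ for which
\[ 1-(1+v^2)(x-w)^2 \]
is a sum of four squares of elements of $X$. If $x\in\Q$, a rational $w$ close to $x$ makes this element of $k_0$ totally positive. It is then a sum of four squares in $k_0$ by Siegel's theorem \cite{Sie}. So $\Q\subseteq Y$.

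Let $x\in Y$, and let $\sigma:k\to\R$ be an embedding over $k_0$. Then $|\sigma(x)-x|\leq2(1+v^2)^{-1/2}$ for all $v\in W$, so $\sigma(x)=x$. A transcendental $x$ is moved by some such $\sigma$. Indeed, extend $x$ to a transcendence basis, perturb this basis to a nearby algebraically independent real tuple, and follow a primitive element using the implicit function theorem. Hence $Y\subseteq k_0$. So $k_0=\sum_j c_jY$ is definable, and Fact~\ref{fact:Z}(4) applies.
\end{proof}

\begin{prop}\label{prop:wild}
Let $k\subseteq\C$ be a finitely generated field, and let $G$ be a subgroup of $\Gl_n(k)$. Then $(\Rb,G)$ defines $\Z$ in each of the following cases.
\begin{enumerate}
\item $G$ has a non-diagonalizable element.
\item $G$ is virtually solvable but not virtually abelian.
\item The matrices in $G$ with algebraic entries form a group that is not virtually abelian.
\end{enumerate}
\end{prop}

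\begin{proof}
(1) After conjugating $G$ and enlarging $k$, assume that some $g\in G$ is in Jordan form, with a first block of size at least two and eigenvalue $\mu$. The definable set $\{\mu h_{12}/h_{11}:h\in G,\ h_{11}\neq0\}$ lies in $k$. It contains $\Z$, as one sees by taking $h=g^m$. Apply Lemma~\ref{lem:sandwich} to its set of quotients.

(2) By \cite[Lemma 3.7]{HWX}, a solvable linear group that is not virtually abelian has a non-diagonalizable element. So (1) applies.

(3) By that lemma and (1), we may assume that the group in question is not virtually solvable. By Tits' alternative \cite{Tits}, it contains free generators $g,h$ of a free group. Their entries lie in a number field $k_0$. Let $A$ be the set of all entries of elements of $G$, and $A_m$ the set of entries of the $2^m$ positive words of length $m$ in $g,h$. Then $|A_m|\geq2^{m/n^2}$. The elements of $A_m$ have a common denominator, and conjugates, of size at most exponential in $m$. Counting lattice points in $k_0\otimes\R$ gives a constant $C$ with the following property: for any fixed $x_1,\dots,x_r\in\Q$, the set $x_1A_m+\dots+x_rA_m$ has $O(C^m)$ elements as $m\to\infty$.

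Fix $r$ with $2^{r/n^2}>C$, and put $D:=A-A$. By the pigeonhole principle, any $r$ rational numbers satisfy a nontrivial linear relation with coefficients in $D$. Take a longest tuple $(x_1,\dots,x_s)$ of rationals that satisfies no such relation. Every rational number then belongs to
\[ X:=\{(d_1x_1+\dots+d_sx_s)/d_0:d_0,\dots,d_s\in D,\ d_0\neq0\}. \]
As $X$ is definable and $X\subseteq k$, Lemma~\ref{lem:sandwich} applies.
\end{proof}

\noindent This proves the last sentence of Theorem B.

\section{A Mordell--Lang theorem for powers and spirals}
\noindent We need three facts. The first is Schanuel's conjecture \cite{OpenAI}, the second is Laurent's theorem \cite{Lau}, and the third is the weak conjecture on intersections with tori, a theorem proved in \cite{Zil02,Kir}.

\begin{fact}\label{fact:sc}
If $z_1,\dots,z_m\in\C$ are linearly independent over $\Q$, then $\Q(z_1,\dots,z_m,e^{z_1},\dots,e^{z_m})$ has transcendence degree at least $m$.
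\end{fact}

\begin{fact}\label{fact:laurent}
The Zariski closure of a subset of a finite rank subgroup of $(\C^\times)^N$ is a finite union of cosets of subtori.
\end{fact}

\begin{fact}\label{fact:cit}
For each algebraic family of subvarieties of $(\C^\times)^q$ there is a finite set $\Sigma\subseteq\Z^q\setminus\{0\}$ with the following property. Let $W$ belong to the family, let $C$ be a coset of a subtorus, and let $Y$ be an irreducible component of $W\cap C$ with $\dim Y>\dim W+\dim C-q$. Then $y^m$ is constant on $Y$ for some $m\in\Sigma$.
\end{fact}

\begin{lem}\label{lem:base}
Every finite subset of $\C$ lies in a finite-dimensional $\Q$-subspace $B$, closed under complex conjugation, with the following property. If $F$ is the algebraic closure of $\Q(B,e^B)$, then for every finite tuple $w$ of complex numbers,
\begin{equation}\label{eq:strong}
\td(w,e^w/F)\geq\dim_\Q(w/B).
\end{equation}
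\end{lem}

\begin{proof}
By Fact~\ref{fact:sc}, the integer $\delta(B):=\td(B,e^B/\Q)-\dim_\Q B$ is never negative. Minimize it over all finite-dimensional spaces that contain the given numbers and their conjugates. Every minimizer satisfies \eqref{eq:strong}. Since $\delta$ is submodular and invariant under conjugation, the sum of a minimizer and its conjugate is again a minimizer.
\end{proof}

\noindent Let $N=a+b$ and $E:=\R^a\times(i\R)^b\subseteq\C^N$, so that $\exp$ maps $E$ onto $\T_{a,b}$. Let $\sigma$ be the antilinear involution of $\C^N$ whose fixed set is $E$. A \textbf{rational} subspace of $E$ is one of the form $A_1\times iA_2$, with $A_1$ and $A_2$ defined over $\Q$. Below, ``almost all'' refers to a fixed ultrafilter on the index set.

\begin{prop}\label{prop:dioph}
Let $L$ be a real subspace of $E$, let $V\subseteq(\C^\times)^N$ be Zariski closed, and let $\Omega$ be an open subset of $E$ on which the imaginary parts are bounded. Put $Z:=\{z\in\Omega\cap L:e^z\in V\}$, and let $\pi$ be a coordinate projection. Let $(z_\iota)$ be a family in $Z$ such that the coordinates of all $\pi(z_\iota)$ span a finite-dimensional $\Q$-space. Then there are a rational subspace $A$ and a translate $\Pi$ of $\pi(L\cap A)$ such that $\Pi$ contains almost all $\pi(z_\iota)$, and $\pi(Z)$ contains a nonempty relatively open subset of $\Pi$.
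\end{prop}

\begin{proof}
Let $L_\C$ be the complex span of $L$. Choose $B$ and $F$ as in Lemma~\ref{lem:base}, so that $B$ contains $1$, $i$, the coordinates of the $\pi(z_\iota)$, and the coefficients of equations for $L_\C$ and $V$. Put $y_\iota:=e^{z_\iota}$, and define subspaces $P_0\subseteq P\subseteq P_1$ of $\Q^N$ by
\begin{align*}
P&:=\{m:m\cdot z_\iota\in B\text{ for almost all }\iota\},\\
P_0&:=\{m\in P:m\cdot z_\iota\text{ has the same value for almost all }\iota\},\\
P_1&:=\{m:e^{m\cdot z_\iota}\in F\text{ for almost all }\iota\}.
\end{align*}
We may change the $z_\iota$ inside $Z$ as long as the $\pi(z_\iota)$ stay the same. We do so to make $p:=\dim P$ as large as possible.

Taking real and imaginary parts shows that $P$ and $P_0$ split along $\Q^a\times\Q^b$. So their annihilators $P^\perp,P_0^\perp\subseteq\C^N$ are stable under $\sigma$, and $A:=P_0^\perp\cap E$ is rational. Also $\pi(P^\perp)=0$. Almost all $z_\iota$ lie in a single coset of $L\cap A$; let $\Pi$ be its image under $\pi$. Put $L_0:=L_\C\cap P^\perp$, $\ell:=\dim L_0$ and $q:=N-p$.

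Let $W\subseteq V$ be the smallest variety over $F$ that contains almost all $y_\iota$. It is irreducible and stable under the involution induced by $\sigma$, and each proper subvariety over $F$ misses almost all $y_\iota$. For a smooth point $y$ of $W$, let $T_y\subseteq\C^N$ be the tangent space in logarithmic coordinates. Let $\phi:W\to(\C^\times)^p$ be the monomial map given by a basis of $P\cap\Z^N$, and let $v$ be the dimension of its generic fiber. Almost all $y_\iota$ lie in a dense Zariski open set, defined over $F$, on which the following hold: $W$ is smooth, the fibers of $\phi$ and the spaces $T_y\cap P^\perp$ have dimension $v$, and $T_y\cap L_0$ and $T_y\cap L_\C$ have constant dimension. We consider only such $\iota$, and write $T$ for $T_{y_\iota}$.

Near $z_\iota$, the set $M:=\{z\in E:e^z\in W\}$ is a real manifold whose tangent spaces are real forms of the $T_y$. Let $L'$ be $L_0$ or $L_\C$. The projection $M\to E/(L'\cap E)$ has constant rank near $z_\iota$. Therefore:
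\begin{itemize}
\item[$(*)$] near $z_\iota$, the set $M\cap(z_\iota+L')$ is a manifold contained in $Z$, with tangent space $T\cap L'\cap E$ at $z_\iota$.
\end{itemize}

\smallskip\noindent\emph{Step 1: $T+P^\perp=P_0^\perp$.}
Almost all $\phi(y_\iota)$ lie in the finite rank group $(e^B)^p\subseteq F^p$. By minimality of $W$, these points are Zariski dense in $\phi(W)$. So the Zariski closure of $\phi(W)$ is a coset of a subtorus, by Fact~\ref{fact:laurent}. For $m\in P\cap\Z^N$, the monomial $y^m$ is constant on $W$ exactly when $e^{m\cdot z_\iota}$ has the same value for almost all $\iota$. As the imaginary parts are bounded, this is equivalent to $m\in P_0$. The claim follows by comparing tangent spaces.

\smallskip\noindent\emph{Step 2: $T\cap L_0=0$.}
Otherwise $(*)$ gives a nonconstant arc in $Z\cap(z_\iota+L_0)$. Some coordinate is nonconstant on this arc, and we may take it to be the same for almost all $\iota$. The corresponding unit vector is not in $P$. Since $B$ contains $\Q$ and $i\Q$, we can move $z_\iota$ along the arc until this coordinate lies in $B$. This does not change $\pi(z_\iota)$, or $m\cdot z_\iota$ for $m\in P$. So it enlarges $P$, a contradiction.

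\smallskip\noindent\emph{Step 3: $\ell+v\geq q$.}
For this step only, change coordinates by an element of $\Gl_N(\Z)$ so that $P$ and $P_1$ are spanned by the first $p$ and the first $p+q'$ unit vectors. Put $q'':=q-q'$ and write $z_\iota=(z^0,z',z'')$ accordingly. Let $w:=(z',z'')$. For almost all $\iota$, the coordinates of $z^0$ lie in $B$ and those of $e^{z'}$ lie in $F$. So $w$ lies in a coset of $L_0\subseteq\C^q$ defined over $F$.

Let $J\subseteq\C^q$ be the smallest subspace defined over $\Q$ with $w\in J+B^q$. Let $J'$ be its projection to $\C^{q'}$, and $J''$ the kernel of that projection. Then $\dim J=\dim_\Q(w/B)$ and $\dim J'=\dim_\Q(z'/B)$. These spaces depend on $\iota$.

We claim that the projection $L_0'$ of $L_0$ is all of $\C^{q'}$. By \eqref{eq:strong}, $\td(z'/F)\geq\dim J'$. So $z'$ is generic over $F$ in $z'+J'$, a coset defined over $F$. As $z'+L_0'$ is also defined over $F$, we get $J'\subseteq L_0'$. Suppose $L_0'\neq\C^{q'}$. Then some fixed nonzero $m\in\Q^{q'}$ annihilates the largest subspace of $L_0'$ defined over $\Q$. So $m\cdot z'\in B$ for almost all $\iota$, contrary to the definition of $P$. This proves the claim. The kernel of $L_0\to\C^{q'}$ thus has dimension $\ell-q'$, and
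\begin{equation}\label{eq:lin}
\td(w/F)\leq\dim(J\cap L_0)\leq\dim J'+\ell-q'.
\end{equation}

Let $W_\iota\subseteq(\C^\times)^{q''}$ be the fiber of $W$ over $(e^{z^0},e^{z'})$. It is defined over $F$ and has dimension at most $v$. The coset $C:=e^{z''}\exp(J'')$ is defined over $F$ as well, because $w\in J+B^q$ and $e^{z'}$ has coordinates in $F$. Let $Y$ be a component of $W_\iota\cap C$ through $e^{z''}$. Take $\Sigma$ from Fact~\ref{fact:cit} for the family of fibers of $W$. By the definition of $P_1$, for almost all $\iota$ we have $e^{m\cdot z''}\notin F$ for all $m\in\Sigma$. As $Y$ is defined over $F$, none of these monomials is constant on $Y$. Hence
\begin{equation}\label{eq:mult}
\td(e^w/F)\leq\dim Y\leq v+\dim J''-q''.
\end{equation}
Adding \eqref{eq:lin} and \eqref{eq:mult} and using \eqref{eq:strong} gives $\dim J\leq\dim J+\ell+v-q$.

\smallskip\noindent\emph{Step 4: conclusion.}
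Steps 2 and 3 show that $P^\perp=(T\cap P^\perp)\oplus L_0$. By Step 1, $P_0^\perp=T+L_0$, and so $L_\C\cap P_0^\perp=(T\cap L_\C)+L_0$. Applying $\pi$ and passing to the fixed points of $\sigma$, we get $\pi(T\cap L)=\pi(L\cap A)$. Near $z_\iota$ the manifold $M\cap L$ lies in $z_\iota+A$. So by $(*)$, $\pi$ maps it submersively to $\Pi$ at $z_\iota$.
\end{proof}

\noindent From now on, $\cO$ is an o-minimal structure, $\Delta$ is a group, and $\cC:=(\cO,\Delta)$, in one of three cases.
\begin{itemize}
\item[(I)] $\cO=\Rb^K$ and $\Delta=\{1\}$.
\item[(II)] $\cO=\Rb$, $\Delta=\lambda^\Z$ and $K=\Q$.
\item[(III)] $\cO$ is the expansion of $\Rb$ by the restriction of $t\mapsto t^{i\alpha}$ to $[1,\lambda]$, where $\lambda=e^{2\pi/\alpha}$. Here $\Delta=\lambda^\Z$ and $K=\Q$.
\end{itemize}
In case (III), $\cC$ is interdefinable with $(\Rb,S_\alpha)$. With all real numbers named, $\cO$ is model complete. In case (I) this is due to Miller \cite{Mil94}. In case (III) it follows from Gabrielov's theorem \cite{Gab}, since $1/t$, $\cos(\alpha\log t)$ and $\sin(\alpha\log t)$ generate a differential algebra. A \textbf{monomial} on $\T_{a,b}$ is a map $(t,u)\mapsto t^r$ with $r\in K^a$, or a map $(t,u)\mapsto u^m$ with $m\in\Z^b$.

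\begin{prop}\label{prop:ML}
Let $\Gamma$ be a finitely generated subgroup of $\T_{a,b}$, where $b=0$ in case \textup{(III)}. Let $X\subseteq\T_{a,b}$ be $\cO$-definable with empty interior. Then $X\cap\Gamma$ is covered by finitely many level sets of nontrivial monomials.
\end{prop}

\begin{proof}
If $X$ is semialgebraic, this follows directly from Fact~\ref{fact:laurent}. In general, suppose the conclusion fails. Take an ultrafilter on $X\cap\Gamma$ that contains no level set of a nontrivial monomial.

Take an existential definition of $X$ and unnest its terms. Using extra positive variables, replace inequalities by equations and write real variables as differences of positive ones. This expresses $X$ as a finite union of sets $\exp(\pi(Z))$, with $Z$ as in Proposition~\ref{prop:dioph}. Write the points of $E$ as $(x,i\theta)$. In case (I), $L$ is defined by $K$-linear equations in $x$ alone. In case (III), $L$ is defined by one equation $\theta_j=\alpha x_j$ for each angular coordinate, and $\Omega$ imposes $0<x_j<\log\lambda$ on these $x_j$. In both cases $\Omega$ also requires $|\theta_j|<3\pi$.

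One of these sets contains almost all points of $X\cap\Gamma$. Lift those points to $Z$ and apply Proposition~\ref{prop:dioph}. Since $X$ has empty interior, $\pi(L\cap A)$ is a proper subspace. In case (I) it is the product of a space defined over $K$ and a space defined over $\Q$. In case (III) it is defined over $\Q$, because $\pi$ keeps only $x$-coordinates, and the condition $(\alpha x_j)_j\in A_2$ is equivalent to $(x_j)_j\in A_2$. Either way, a nontrivial monomial is constant on $\exp(\Pi)$, a contradiction.
\end{proof}

\section{The virtually abelian case}
\noindent Fix finitely generated groups $\Gamma_+\subseteq\R_{>0}$ and $\Gamma_\U\subseteq\U$ with $\Delta\subseteq\Gamma_+$. In case (III), omit $\Gamma_\U$. Let $\cA$ be an expansion of the two-sorted group $(\Gamma_+,\Gamma_\U)$ by subgroups of the products $\Gamma_+^a\times\Gamma_\U^b$. A \textbf{pp-subgroup} is a subgroup of such a product defined in $\cA$ by a positive primitive formula without parameters. By the Baur--Monk theorem \cite[Appendix A.1]{Hodges}, every formula of $\cA$ is equivalent to a boolean combination of positive primitive formulas.

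\begin{prop}\label{prop:core}
Suppose that $\Delta$ and the kernels of all monomials on the groups $\Gamma_+^a\times\Gamma_\U^b$ are pp-subgroups. Suppose also that the closure of every pp-subgroup is $\cC$-definable. Then every open set definable in $(\cC,\cA)$ is definable in $\cC$.
\end{prop}

\noindent Assume these hypotheses until the proposition is proved. Name all real numbers, and let $M$ be a highly saturated elementary extension of $(\cC,\cA)$. A star denotes interpretation in $M$, and \textbf{small} means smaller than the degree of saturation. Let $\Gamma^*$ be the universe of $\cA^*$. Write $\dcl$ for definable closure in the language of $\cO$, and put $\cl(S):=\dcl(S\cup\Delta^*)$. Both are pregeometries. A point of $\U^*$ counts as one element, being interdefinable with its real part.

\begin{lem}\label{lem:generic}
If $x\in M^m$ is $\cl$-independent over a small set $S$, then every set that contains $x$ and is $\cC$-definable over $S$ is a neighborhood of $x$. Every $\cC$-definable subset of $\R^m$ has nowhere dense boundary.
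\end{lem}

\begin{proof}
Case (I) follows from o-minimality. In the other cases $\cO$ is polynomially bounded with field of exponents $\Q$. By \cite{vdD} and \cite[8.6]{Mil05}, $\cC$ then eliminates quantifiers once we add all $\cO$-definable functions, the function $t\mapsto\max(\Delta\cap(0,t])$, and predicates for the groups of $k$th powers of $\Delta$.

A function that is $\cO$-definable over $S\cup\Delta^*$ is continuous near $x$. It is constant near $x$ if its value at $x$ lies in $\Delta^*\cup\{0\}$. By induction, every term over $S$ agrees near $x$ with such a function, and every atomic formula has constant truth value near $x$. This gives the first assertion. The second follows because, $\Delta$ being countable, every nonempty open box in $M^m$ contains a $\cl$-independent point.
\end{proof}

\begin{lem}\label{lem:cosets}
Let $H$ be a subgroup of $\T_{a,b}$. Let $H_1,\dots,H_s$ be subgroups of $H$ that are not open in $H$, with each $H/H_j$ torsion-free. Then no nonempty open subset of $H$ is covered by cosets $c_1H_1,\dots,c_sH_s$.
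\end{lem}

\begin{proof}
There are $h\in H$ arbitrarily close to $1$ that lie in no $H_j$. To see this, suppose $h$ avoids $H_1,\dots,H_{j-1}$ but lies in $H_j$, and take $h'\in H\setminus H_j$ close to $1$. None of $hh',\dots,h(h')^j$ lies in $H_j$, and each earlier subgroup contains at most one of them. So one of them avoids $H_1,\dots,H_j$.

Now take $u$ in the given open set, and such an $h$ so close to $1$ that $u,uh,\dots,uh^s$ all lie in that set. No two of these $s+1$ points lie in the same coset of any $H_j$.
\end{proof}

\noindent Call a small set \textbf{admissible} if it has the form $\Gamma_0\cup X_0$, where $\cA\preceq\Gamma_0\preceq\cA^*$ and $X_0$ is $\dcl$-independent over $\Gamma^*$. Let $\cI$ be the family of $\cC$-elementary bijections $\Gamma_0\cup X_0\to\Gamma_0'\cup X_0'$ between admissible sets that restrict to isomorphisms of $\cA$-structures $\Gamma_0\to\Gamma_0'$.

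\begin{lem}\label{lem:extend}
Let $f\in\cI$ have domain $\Gamma_0\cup X_0$. Let $\Gamma_1\cup X_1$ be an admissible set containing this domain, and let $g$ be a $\cC$-elementary extension of $f$ to it. Given a finite tuple $e$ from $\Gamma_1\cup X_1$ and $\varepsilon\in M_{>0}$, there is an extension $f'\in\cI$ of $f$ with domain $\Gamma_1\cup X_1$ such that $|f'(e)-g(e)|<\varepsilon$.
\end{lem}

\begin{proof}
Let $\gamma$ and $x\in M^m$ be finite tuples from $\Gamma_1$ and $X_1\setminus X_0$. Let $\varphi$ be an $\cA$-formula over $\Gamma_0$ true of $\gamma$, and let $\theta$ be a $\cC$-formula over $\dom f$ true of $(\gamma,x)$. By saturation, it suffices to find $(\gamma',x')$ arbitrarily close to $g(\gamma,x)$ that satisfies the $f$-images of $\varphi$ and $\theta$, together with finitely many of the conditions saying that $x'$ is independent over $\Gamma^*\cup f(X_0)$.

Choose a pp-subgroup $H$ of least rank such that $\gamma\in cH^*$ for some tuple $c$ from $\Gamma_0$. A nonempty coset definable over $\Gamma_0$ has a point in $\Gamma_0$. So by the Baur--Monk theorem, after passing to a subgroup of finite index in $H$, we may assume that $\varphi$ defines
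\[ cH^*\setminus(c_1H_1^*\cup\dots\cup c_sH_s^*). \]
Here the $c_j\in cH^*$ come from $\Gamma_0$, and the $H_j$ are pp-subgroups of infinite index in $H$. Enlarge each $H_j$ to the group of elements of $H$ that have a positive power in $H_j$. This is again a pp-subgroup, of the same rank as $H_j$. By minimality, $\gamma$ still avoids $c_jH_j^*$. So we may assume that each $H/H_j$ is torsion-free.

Choose a coordinate projection $\rho$ that maps $\overline H$ onto some $\T_{a',b'}$ by a local isomorphism. \emph{We claim that $\rho(\gamma)$ is $\cl$-independent over $\Gamma_0$.} If not, there are tuples $\delta$ from $\Gamma_0$ and $d$ from $\Delta^*$ such that $(\delta,d)$ is $\dcl$-independent but $(\delta,d,\rho(\gamma))$ is not. By Proposition~\ref{prop:ML}, some nontrivial monomial
\[ \chi_1(\delta)\,\chi_2(d)\,\chi_3(\rho(\gamma)) \]
takes the same value at this tuple as at a tuple from $\cA$. The factor $\chi_3$ is nontrivial, as $(\delta,d)$ is independent. Quantifying existentially over $d$, we see that $\gamma$ lies in a coset, defined over $\Gamma_0$, of the pp-subgroup
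\[ H':=\{h\in H:\chi_2(d')\chi_3(\rho(h))=1\text{ for some tuple $d'$ from }\Delta\}. \]
The group $\chi_3\rho(H')$ is discrete, since $K=\Q$ or $\Delta$ is trivial. On the other hand, $\chi_3\rho(H)$ is dense in $\R_{>0}$ or in $\U$. So $H'$ has smaller rank than $H$, and this contradiction proves the claim. As $X_1$ is independent over $\Gamma^*$, the tuple $(\rho(\gamma),x)$ is $\cl$-independent over $\dom f$.

Let $D$ be the set of $(y,z)\in c\overline H^*\times M^m$ that satisfy $\theta$, and for which $y\notin c_j\overline{H_j}^*$ whenever $H_j$ is open in $H$. It is $\cC$-definable over $\dom f$. It contains $(\gamma,x)$, because an open subgroup $H_j$ satisfies $\overline{H_j}\cap H=H_j$.

Over $\R$, the relative boundary of a $\cC$-definable subset of a coset of $\overline H\times\R^m$ is nowhere dense in that coset, by Lemma~\ref{lem:generic}. Its image under $\rho\times\mathrm{id}$ is therefore meager, and has empty interior. This last property transfers to the relative boundary of $D$. By Lemma~\ref{lem:generic} and the claim, $(\gamma,x)$ lies in the relative interior of $D$. Applying $g$, we find arbitrarily small boxes $N$ around $g(\gamma)$ and $N'$ around $g(x)$ such that $(N\cap f(c)\overline H^*)\times N'$ lies in the $f$-image of $D$.

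By Lemma~\ref{lem:cosets} and transfer, some $\gamma'\in N\cap f(c)H^*$ avoids the cosets $f(c_j)H_j^*$ with $H_j$ not open. It avoids the other cosets by the definition of $D$. Finally, $\cA$ is countable, so over $\R$ finitely many definable images of its powers never cover an interval. By transfer, we can choose $x'\in N'$, one coordinate at a time, to meet the given independence conditions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Each $f\in\cI$ extends uniquely to a $\cC$-elementary map on $\dcl(\dom f)$. Every element of $M$ lies in the definable closure of some admissible set containing $\dom f$. Hence, by Lemma~\ref{lem:extend} and symmetry, the extended maps form a back-and-forth system. They also preserve the predicates of $\cA$, because any tuple from $\Gamma^*$ can be added to the domain of $f$ or of $f^{-1}$. So they are elementary for $(\cC,\cA)$.

Let $Y\subseteq\R^m$ be closed and definable in $(\cC,\cA)$. Let $y\in Y^*$, and let $y'$ have the same $\cC$-type as $y$. Write $y=h(e)$, where $e$ comes from an admissible set and $h$ is an $\cO$-definable map, continuous on a cell containing $e$. Choose a $\cC$-elementary map $g$ on this admissible set with $h(g(e))=y'$. It extends the identity of $\cA$, which belongs to $\cI$. By Lemma~\ref{lem:extend}, there are $f\in\cI$ with $f(e)$ arbitrarily close to $g(e)$. Both tuples lie in the cell of $e$. So the points $h(f(e))\in Y^*$ come arbitrarily close to $y'$, and $y'\in Y^*$. Thus membership in $Y^*$ depends only on the $\cC$-type. By compactness, $Y$ is $\cC$-definable.
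\end{proof}

\begin{proof}[Proof of Theorem B and the second half of Corollary A]
Let $\cR$ be the expansion of $\Rb$ by the given groups, and suppose that it does not define $\Z$. By Proposition~\ref{prop:wild}, each group is virtually abelian and consists of diagonalizable matrices. By \cite[Lemma 6.1]{HWX}, it is interdefinable with an abelian subgroup of finite index. After a change of basis, we may therefore assume that each group lies in some $\T_{n,n}$.

Let $\cC$ be the expansion of $\Rb$ by all $\cR$-definable closed subgroups of the groups $\T_{a,b}$. It is a reduct of the open core of $\cR$. By Lemmas~\ref{lem:abelian} and~\ref{lem:basic}, it falls under case (I), (II) or (III), up to interdefinability.

An open set definable in $\cR$ is definable from a finite product $G\subseteq\T_{n,n}$ of the given groups. In case (III), replace $G$ by its preimage under the $\cC$-definable map
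\[ \R_{>0}^{2n}\to\T_{n,n},\qquad(t,s)\mapsto(t,s^{i\alpha}). \]
This preimage is still finitely generated. Let $\Gamma_+$ be generated by $\Delta$ and the positive coordinates of $G$, and let $\Gamma_\U$ be generated by its circle coordinates. Both are $\cR$-definable. Let $\cA$ have a predicate for every $\cR$-definable subgroup of every $\Gamma_+^a\times\Gamma_\U^b$. The hypotheses of Proposition~\ref{prop:core} hold by the choice of $\cC$. So the open set is $\cC$-definable.
\end{proof}

\section{Subgroups of $\C^\times$}

\begin{proof}[Proof of Corollary B]
By Theorem B, it suffices to show that if the open core is some $\Rb^K$, then it is $\Rb$. In that case every definable closed subgroup of $\C^\times$ has finitely many components and contains no spiral, so it is semialgebraic.

Passing to a subgroup of finite index, assume that $G$ is torsion-free and that $G=G_1\times G_2\times G_3$, where $G_1=G\cap\R_{>0}$ and $G_2=G\cap\U$. Let $\Gamma_+\cong G/G_2$ be the group of moduli of $G$, let $\Gamma_\U\cong G/G_1$ be its group of arguments, and put $\cA:=(\Gamma_+,\Gamma_\U,G)$.

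Let $H\subseteq\Gamma_+^a\times\Gamma_\U^b$ be a pp-subgroup, and let $\tilde H$ be its preimage in $G^{a+b}$. An endomorphism of $G$ that preserves $G_1$ and $G_2$ induces an endomorphism of $\cA$, and so preserves $\tilde H$. Take a basis $(e_j)$ of $G$ adapted to the three factors. Write a given element of $\tilde H$ as $\prod_je_j^{w_j}$ with $w_j\in\Z^{a+b}$. Let $G_{(j)}$ be $G_1$, $G_2$ or $G$, according as $e_j$ lies in $G_1$, $G_2$ or $G_3$. The endomorphisms that send $e_j$ into $G_{(j)}$ and the other basis elements to $1$ show that $\{g^{w_j}:g\in G_{(j)}\}\subseteq\tilde H$.

As $\tilde H$ is finitely generated, it is a finite product of groups of this form. The closures of $G_1$, $G_2$ and $G$ are semialgebraic, and hence so is $\overline H$. Proposition~\ref{prop:core}, applied with $\cC=\Rb$, completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BZ} O. Belegradek and B. Zilber, The model theory of the field of reals with a subgroup of the unit circle, \emph{J. London Math. Soc.} 78 (2008).
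\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{BH} G. Boxall and P. Hieronymi, Expansions which introduce no new open sets, \emph{J. Symbolic Logic} 77 (2012).
\bibitem{Caul} E. Caulfield, On expansions of the real field by complex subgroups, arXiv:1602.01142.
\bibitem{vdD} L. van den Dries, The field of reals with a predicate for the powers of two, \emph{Manuscripta Math.} 54 (1985).
\bibitem{vdDG} L. van den Dries and A. G\"unayd\i n, The fields of real and complex numbers with a small multiplicative group, \emph{Proc. London Math. Soc.} 93 (2006).
\bibitem{EM} G. Edgar and C. Miller, Borel subrings of the reals, \emph{Proc. Amer. Math. Soc.} 131 (2003).
\bibitem{Gab} A. Gabrielov, Complements of subanalytic sets and existential formulas for analytic functions, \emph{Invent. Math.} 125 (1996).
\bibitem{H10} P. Hieronymi, Defining the set of integers in expansions of the real field by a closed discrete set, \emph{Proc. Amer. Math. Soc.} 138 (2010).
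\bibitem{H11a} P. Hieronymi, The real field with an irrational power function and a dense multiplicative subgroup, \emph{J. London Math. Soc.} 83 (2011).
\bibitem{H11b} P. Hieronymi, Expansions of subfields of the real field by a discrete set, \emph{Fund. Math.} 215 (2011).
\bibitem{HW26} P. Hieronymi and E. Walsberg, A proof of Miller's conjecture, arXiv:2612.28259.
\bibitem{HWX} P. Hieronymi, E. Walsberg and S. Xu, Expansions of the real field by discrete subgroups of $\Gl_n(\C)$, arXiv:1809.02273.
\bibitem{Hodges} W. Hodges, \emph{Model theory}, Cambridge University Press, 1993.
\bibitem{Kir} J. Kirby, The theory of the exponential differential equations of semiabelian varieties, \emph{Selecta Math.} 15 (2009).
\bibitem{Lau} M. Laurent, \'Equations diophantiennes exponentielles, \emph{Invent. Math.} 78 (1984).
\bibitem{Mil94} C. Miller, Expansions of the real field with power functions, \emph{Ann. Pure Appl. Logic} 68 (1994).
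\bibitem{Mil05} C. Miller, Tameness in expansions of the real field, in \emph{Logic Colloquium '01}, Lect. Notes Log. 20, 2005.
\bibitem{Mil11} C. Miller, Expansions of o-minimal structures on the real field by trajectories of linear vector fields, \emph{Proc. Amer. Math. Soc.} 139 (2011).
\bibitem{OpenAI} OpenAI, Schanuel's conjecture, preprint, December 9, 2026, \texttt{github.com/openai/math}.
\bibitem{PPS} Y. Peterzil, A. Pillay and S. Starchenko, Linear groups definable in o-minimal structures, \emph{J. Algebra} 247 (2002).
\bibitem{Poo} B. Poonen, Uniform first-order definitions in finitely generated fields, \emph{Duke Math. J.} 138 (2007).
\bibitem{Rob} J. Robinson, The undecidability of algebraic rings and fields, \emph{Proc. Amer. Math. Soc.} 10 (1959).
\bibitem{Sie} C. L. Siegel, Darstellung total positiver Zahlen durch Quadrate, \emph{Math. Z.} 11 (1921).
\bibitem{Suth} A. Sutherland, Schanuel's conjecture: verification status, online report, December 19, 2026.
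\bibitem{Tits} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).
\bibitem{Wilkie} A. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, \emph{J. Amer. Math. Soc.} 9 (1996).
\bibitem{Zil02} B. Zilber, Exponential sums equations and the Schanuel conjecture, \emph{J. London Math. Soc.} 65 (2002).
\bibitem{Zil15} B. Zilber, The theory of exponential sums, arXiv:1501.03297.
\end{thebibliography}

\end{document}
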